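\documentclass[leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{alg}[thm]{Algorithm}
\newtheorem{rec}[thm]{Recollection}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title{Canonical stratifications of simplicial complexes via parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Asai and Shah proved, by $\infty$-categorical methods, that the canonical stratification of a finite simplicial complex is computed by a top-down algorithm that inspects only the homology groups of links. We give a short proof of their theorem, for both the integral and the spectrum-valued local homology sheaf. The proof lifts a mod $2$ cycle to an integral cycle and replaces each coefficient by its sign.

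We then recover their shortened test for links and their polynomial time bound. In dimension $\leq 3$, we show that the running time is linear in the number of simplices, with no assumption on the complex.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this note is to give a short proof of the theorem of Asai and Shah \cite{AS} that the \emph{canonical stratification} of a simplicial complex can be read off from the homology of its links. We begin with the problem that their theorem solves.

Let $K$ be a finite simplicial complex of dimension $n$. Each simplex $\sigma$ has \emph{local homology} groups $H_*(\sigma)$, and each inclusion $\sigma \subset \tau$ induces a map $H_*(\sigma) \to H_*(\tau)$. The top stratum of $K$ is the largest upward closed set of simplices on which these groups are those of a point of $\RR^n$ and all of these maps are isomorphisms. Deleting it leaves a subcomplex of smaller dimension, and one finds the lower strata by repeating the construction. The groups are easy to tabulate, but the maps are more awkward.

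\medskip
\textbf{Question}: Do the groups alone determine the strata?
\medskip

A single map is certainly not determined by its source and target. For example, attach a disk to $\RR P^2$ along a projective line, and triangulate the result (an example usually attributed to Bj\"orner). This complex has the homology of $S^2$, and a generating cycle covers $\RR P^2$ once and the disk twice. Let $K$ be the cone on it, let $\sigma$ be the apex, and let $\tau$ be the cone on a triangle of the disk. Both simplices have the local homology of a point of $\RR^3$, yet $H_3(\sigma) \to H_3(\tau)$ is multiplication by $\pm 2$.

Asai and Shah showed that the answer is nevertheless yes. Their algorithm starts with the $n$-simplices, and admits a $d$-simplex to the top stratum when all of its proper cofaces have been admitted and its link has the homology of $S^{n-d-1}$. Their main theorem (Theorem \ref{thm:main} below) says that iterating this procedure yields the canonical stratification.

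Our proof rests on two observations about an admitted simplex $\sigma$:
\begin{enumerate}
\item The sum of the $n$-simplices containing $\sigma$ is a local cycle mod $2$. Since $H_{n-1}(\sigma) = 0$, it lifts to an integral cycle, whose coefficients are all odd.
\item Every equation defining a cycle has just two terms, so we may replace each coefficient by its sign.
\end{enumerate}
The resulting cycle has all coefficients $\pm 1$. It therefore generates the local homology at $\sigma$ and at every coface of $\sigma$ simultaneously.

Definitions are recalled in \S\ref{sec:sheaves}, and the theorem is proved in \S\ref{sec:strat}. The efficiency of the algorithm is treated in \S\ref{sec:alg}, on which the main proof does not depend.

\subsection{Main contributions and related work}

Stratifications by local homology were studied by Rourke and Sanderson \cite{RS}, and algorithms that test the maps were given by Nanda \cite{Nanda} and by Brown and Wang \cite{BW}. The main theorem, and the shortened test of Proposition \ref{prp:test}, are due to Asai and Shah. The heart of the matter is Proposition \ref{prp:key}, a simplicial case of the local orientability of homology manifolds, which Bredon \cite{Bredon} proved by sheaf theory. Our contribution is the proof, which compares with earlier ones as follows.

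\begin{itemize}
\item The proof in \cite{AS} uses a descent theorem for $\infty$-categories, a suspension theorem for links, a split fiber sequence of spectra, and the Bousfield--Kan spectral sequence. We need none of these. In particular, we do not reprove the first two, which \cite{AS} establishes for infinite posets as well.
\item The closest and shortest earlier argument that we know goes through pseudomanifolds. One first shows, by induction on dimension, that each link is pure and that any two of its facets are joined by a chain of adjacent facets \cite[Prop.~11.7]{Bjorner}. One then propagates the coefficients of a cycle along such chains; see Gr\"abe \cite{Graebe} and the account over a field in \cite[\S 2 and Lem.~3.2]{MV}, and compare \cite[\S 2]{NS}. Lemma \ref{lem:signs} replaces both steps. It involves no induction, no connectivity argument, and no case distinction by codimension.
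\item In dimension $\leq 3$, the running time given in \cite{AS} for a complex with $s$ simplices is $O(s^2)$, or $O(s)$ if the number of cofaces is bounded. A double count gives $O(s)$ in all cases (Theorem \ref{thm:time}).
\end{itemize}

The ingredients are classical. Observation (1) is the Bockstein argument: half the boundary of the sum of the facets is the familiar torsion class of a non-orientable pseudomanifold \cite[\S 24]{ST}. We have not seen it combined with (2) for this purpose, though we claim no priority for so elementary a step. The chain model of \S\ref{sec:sheaves} is standard \cite{Nanda, WW}, and the double complex of \S\ref{sec:alg} is Zeeman's \cite{Zeeman}.

\subsection{Notation and conventions}

\begin{itemize}
\item $K$ is a finite abstract simplicial complex, $P$ is its poset of nonempty simplices, and $|P|$ is the realization of the nerve of $P$. We write $[n] = \{0 < \dots < n\}$.
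\item A \emph{cosieve} is an upward closed subset of $P$. A \emph{sieve} is a downward closed subset, that is, the poset of simplices of a subcomplex.
\item Homology has integer coefficients. We set $S^{-1} = \emptyset$, $\widetilde{H}_{-1}(\emptyset) = \ZZ$, and $X/\emptyset = X_+$.
\item A \emph{homology $m$-sphere} is a finite complex with the reduced homology of $S^m$. No manifold condition is implied.
\end{itemize}

\section{Sheaves on posets} \label{sec:sheaves}

\begin{dfn}[{\cite[\S 2]{AS}}]
The \emph{local homology sheaf} of $P$ is the functor from $P$ to spectra given by
\[ \LL_P(\sigma) = \Sigma^\infty\big(|P| / |P - P_{\geq \sigma}|\big), \]
with maps induced by the inclusions $P - P_{\geq \sigma} \subset P - P_{\geq \tau}$ for $\sigma \leq \tau$. Its integral version is $\LL_P^{\ZZ} = \LL_P \otimes H\ZZ$. A functor is \emph{locally constant} on $U \subset P$ if it sends every relation in $U$ to an equivalence. It is \emph{locally constant at $E$} if, in addition, its values on $U$ are equivalent to $E$.
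\end{dfn}

Let $K_\sigma \subset K$ be the subcomplex of simplices that do not contain $\sigma$. The nerve of $P$ is the barycentric subdivision of $K$, and the usual homeomorphism $|P| \cong |K|$ carries $|P - P_{\geq \sigma}|$ onto $|K_\sigma|$ for every $\sigma$. Hence the homology $H_*(\sigma)$ of $\LL_P(\sigma)$ is computed, naturally in $\sigma$, by the relative simplicial chain complex
\[ C_*(\sigma) = C_*(K)/C_*(K_\sigma). \]
Once orientations are chosen, this complex has a basis consisting of the simplices that contain $\sigma$. For $\sigma \leq \tau$, the map $C_*(\sigma) \to C_*(\tau)$ deletes the simplices that do not contain $\tau$. We write it as $c \mapsto c|_\tau$.

We need only one fact about spectra.

\begin{rec} \label{rec:hurewicz}
By the stable Hurewicz theorem, a map of finite spectra that is an isomorphism on homology is an equivalence, and a finite spectrum whose homology is $\ZZ$, concentrated in degree $m \geq 0$, is equivalent to $\Sigma^\infty S^m$. Since $\Sigma^\infty_+ X \simeq \Sigma^\infty X \vee \Sigma^\infty S^0$ for a pointed complex $X$, a finite complex $X$ is a homology $m$-sphere if and only if $\Sigma^\infty_+ X \simeq \Sigma^\infty_+ S^m$.
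\end{rec}

\subsection{Links}

Let $d = \dim \sigma$. The poset $P_{>\sigma}$, called the \emph{small link} in \cite{AS}, is the poset of simplices of the complex $\lk \sigma = \{\tau - \sigma : \tau > \sigma\}$. Order the vertices of $\sigma$. Send an oriented simplex $[v_0, \dots, v_k]$ of $\lk\sigma$ to $[v_0, \dots, v_k, \sigma]$, and send the generator in degree $-1$ to $[\sigma]$. Deleting a vertex of $\sigma$ gives zero in $C_*(\sigma)$, so this identifies the augmented chain complex of $\lk \sigma$ with $C_*(\sigma)$, shifted by $d+1$. Thus
\begin{equation} \label{eq:link}
H_j(\sigma) \cong \widetilde{H}_{j-d-1}(\lk \sigma) \cong \widetilde{H}_{j-d-1}(|P_{>\sigma}|).
\end{equation}

\begin{dfn}
Let $n \geq \dim P$. A simplex $\sigma$ is \emph{$n$-spherical} (in $P$) if $H_n(\sigma) \cong \ZZ$ and $H_j(\sigma) = 0$ for $j \neq n$.
\end{dfn}

By \eqref{eq:link}, this means that $|P_{>\sigma}|$ is a homology $(n-d-1)$-sphere. In particular, every $n$-simplex is $n$-spherical, and an $(n-1)$-simplex is $n$-spherical if and only if it lies in exactly two $n$-simplices.

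\section{Stratification} \label{sec:strat}

\begin{dfn}[{\cite[\S 4]{AS}}] \label{dfn:strat}
Let $n = \dim P$. An order-preserving map $\pi \colon P \to [n]$ is a \emph{canonical stratification} if, for each $i$, the fiber $P_{\pi = i}$ is maximal among the cosieves of $P_{\pi \leq i}$ on which $\LL_{P_{\pi \leq i}}$ is locally constant at $\Sigma^\infty S^i$.
\end{dfn}

Our goal is to remove all mention of maps from this definition. The following lemma does the work.

\begin{lem} \label{lem:signs}
Let $\sigma \in P$. Suppose that $H_{n-1}(\sigma) = 0$ and that every $(n-1)$-simplex containing $\sigma$ lies in exactly two $n$-simplices. Then there is a cycle $z \in C_n(\sigma)$ in which every $n$-simplex containing $\sigma$ has coefficient $\pm 1$.
\end{lem}

\begin{proof}
Let $\rho \geq \sigma$ be an $(n-1)$-simplex, lying in the $n$-simplices $\alpha$ and $\beta$. For $c \in C_n(\sigma)$, the coefficient of $\rho$ in $\partial c$ is
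\begin{equation} \label{eq:twoterms}
\pm c_\alpha \pm c_\beta,
\end{equation}
with signs that do not depend on $c$.

Let $w \in C_n(\sigma)$ have all coefficients equal to $1$. By \eqref{eq:twoterms}, $\partial w = 2u$ for some chain $u$. Then $2\partial u = 0$, so $u$ is a cycle, and $u = \partial v$ because $H_{n-1}(\sigma) = 0$. Hence $y = w - 2v$ is a cycle whose coefficients are odd, and in particular nonzero.

Put $z_\alpha = \operatorname{sgn}(y_\alpha)$. By \eqref{eq:twoterms}, the equations that make $y$ a cycle have the form $y_\alpha = \pm y_\beta$. Taking signs preserves them, so $z$ is a cycle.
\end{proof}

\begin{prp} \label{prp:key}
Let $n \geq \dim P$ and let $U \subset P$ be a cosieve. The following are equivalent:
\begin{enumerate}
\item Every simplex of $U$ is $n$-spherical.
\item $\LL^{\ZZ}_P$ is locally constant at $\ZZ[n]$ on $U$.
\item $\LL_P$ is locally constant at $\Sigma^\infty S^n$ on $U$.
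\end{enumerate}
\end{prp}

\begin{proof}
Clearly (3) implies (2) and (2) implies (1). Recollection \ref{rec:hurewicz} shows that (2) implies (3).

Assume (1), and let $\sigma \in U$. Then $\sigma$ and the $(n-1)$-simplices containing it are $n$-spherical, so Lemma \ref{lem:signs} provides a cycle $z$. Let $\tau \geq \sigma$. There are no $(n+1)$-chains, so $H_n(\tau) \cong \ZZ$ is the group of cycles in $C_n(\tau)$; in particular $C_n(\tau) \neq 0$. The cycle $z|_\tau$ therefore has a coefficient equal to $\pm 1$. It is then not a proper multiple of another cycle, so it generates $H_n(\tau)$.

This applies also to $\tau = \sigma$. Hence $H_n(\sigma) \to H_n(\tau)$ sends a generator to a generator. The other homology groups vanish, so (2) holds.
\end{proof}

\begin{alg}[{\cite[\S 4]{AS}}] \label{alg:main}
Let $n = \dim P$ and $Q_n = P$. For $i = n, n-1, \dots, 0$, do the following with $Q = Q_i$. Let $G$ initially be the set of $i$-simplices of $Q$, and apply this rule, in any order, for as long as possible:
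\begin{itemize}
\item[($\ast$)] If $\sigma \in Q - G$ has dimension $d$, $Q_{>\sigma} \subset G$, and $|Q_{>\sigma}|$ is a homology $(i-d-1)$-sphere, then add $\sigma$ to $G$.
\end{itemize}
Then set $\pi = i$ on $G$, and let $Q_{i-1} = Q - G$. (A pass with $\dim Q < i$ does nothing and may be skipped.)
\end{alg}

\begin{thm}[Asai--Shah] \label{thm:main}
The map $\pi$ computed by Algorithm \ref{alg:main} is the unique canonical stratification of $P$. The same holds if $\LL$ and $\Sigma^\infty S^i$ are replaced by $\LL^{\ZZ}$ and $\ZZ[i]$ in Definition \ref{dfn:strat}.
\end{thm}

\begin{proof}
Suppose that $Q = Q_i$ is a sieve of dimension $\leq i$, as is true for $i = n$. Put
\[ M = \{\sigma \in Q : \text{every element of } Q_{\geq \sigma} \text{ is $i$-spherical in } Q\}. \]
By Proposition \ref{prp:key}, $M$ is the largest cosieve of $Q$ on which $\LL_Q$ is locally constant at $\Sigma^\infty S^i$, and likewise for $\LL_Q^{\ZZ}$ and $\ZZ[i]$.

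By \eqref{eq:link}, the homology condition in ($\ast$) says that $\sigma$ is $i$-spherical in $Q$. So $G$ stays inside $M$, and if $G \neq M$ then ($\ast$) applies to any maximal element of $M - G$. The pass therefore ends with $G = M$. As $M$ is a cosieve containing all $i$-simplices, $Q_{i-1}$ is a sieve of dimension $\leq i-1$, and the argument repeats.

It follows that $Q_{-1} = \emptyset$, that $\pi$ is order-preserving with $P_{\pi \leq i} = Q_i$, and that each fiber is the cosieve required by Definition \ref{dfn:strat}. Since that cosieve is the largest one, descending induction on $i$ shows that any canonical stratification has the same fibers.
\end{proof}

\subsection{Properties}

In \cite[\S 4]{AS}, the theorem is deduced from the following extension criterion. We derive it from Proposition \ref{prp:key}.

\begin{cor}
Let $n = \dim P$, and let $\sigma$ be a face of dimension $d < n$ of an $n$-simplex $\alpha$. Suppose that $\LL_P$ is locally constant on $P_{>\sigma}$. Then $\LL_P$ is locally constant on $P_{\geq \sigma}$ if and only if $\Sigma^\infty_+ |P_{>\sigma}| \simeq \Sigma^\infty_+ S^{n-d-1}$.
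\end{cor}

\begin{proof}
By Recollection \ref{rec:hurewicz} and \eqref{eq:link}, the last condition says that $\sigma$ is $n$-spherical. Local constancy on $P_{\geq \sigma}$ implies this, since it gives $H_*(\sigma) \cong H_*(\alpha)$.

Conversely, let $\sigma$ be $n$-spherical. If $d = n-1$, then every $\tau > \sigma$ is an $n$-simplex. If $d < n-1$, then $P_{>\sigma}$ is connected, so $H_*(\tau) \cong H_*(\alpha)$ for every $\tau > \sigma$. In both cases Proposition \ref{prp:key} applies to $U = P_{\geq \sigma}$.
\end{proof}

\begin{rem}
Let $P$ be the face poset of a finite regular CW complex, and use cellular chains to define $C_*(\sigma)$. A cell has incidence number $\pm 1$ with each of its faces of codimension one. If an $(n-1)$-cell $\rho$ lies in $k$ cells of dimension $n$, then $C_*(\rho)$ is a complex $\ZZ^k \to \ZZ$, so $k = 2$ when $\rho$ is $n$-spherical. The proofs of Lemma \ref{lem:signs}, Proposition \ref{prp:key} and Theorem \ref{thm:main} thus apply unchanged, with the homology condition in ($\ast$) read as ``$\sigma$ is $i$-spherical in $Q$''. An extension of this kind is anticipated in a footnote to \cite[\S 1.1]{AS}.
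\end{rem}

\section{Stratification algorithm} \label{sec:alg}

In this section we show that only the lower half of the homology of each link needs to be computed, and then bound the running time.

\subsection{Poincar\'e duality for links}

\begin{lem} \label{lem:duality}
Let $L$ be a connected complex of dimension $m$ with $H_1(L) = 0$, all of whose simplices are $m$-spherical. Then $H_{m-j}(L) \cong H^j(L)$ for all $j$.
\end{lem}

\begin{proof}
We take local chains in $L$. By Proposition \ref{prp:key}, $\lambda \mapsto H_m(\lambda)$ is a local system of infinite cyclic groups. Its monodromy $\pi_1(L) \to \{\pm 1\}$ factors through $H_1(L) = 0$. So there are generators $z_\lambda \in H_m(\lambda)$ with $z_\lambda|_\mu = z_\mu$ whenever $\lambda \leq \mu$.

Order the vertices of $L$ and form the bounded double complex
\[ D^p_q = \bigoplus_{\dim \lambda = p} C_q(\lambda), \]
with differentials $\partial$ and $\delta$, where $\delta$ is the alternating sum of the restriction maps. Grade its total complex $T$ by $q - p$.

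For fixed $q$, the complex $(D^*_q, \delta)$ is the direct sum, over the $q$-simplices $\mu$, of the cochain complexes of the closed simplices $\mu$. Each summand has cohomology $\ZZ$ in degree $0$, generated by the constant cochain. So restriction to the vertices is a quasi-isomorphism $C_*(L) \to T$.

For fixed $p$, the homology of $(D^p_*, \partial)$ lies in degree $m$ and has the $z_\lambda$ as a basis. So the inclusion into $T$ of the span of all the $z_\lambda$ is also a quasi-isomorphism. This span is the cochain complex of $L$, with $C^p(L)$ placed in degree $m-p$.
\end{proof}

\begin{prp}[Asai--Shah] \label{prp:test}
Let $n \geq \dim P$, let $\sigma$ have dimension $d < n$, and suppose that every $\tau > \sigma$ is $n$-spherical. Put $L = \lk \sigma$ and $m = n-d-1$. Then $L$ is a homology $m$-sphere if and only if
\begin{enumerate}
\item[(a)] $L$ is nonempty and $\widetilde{H}_j(L) = 0$ for $0 \leq j < m/2$, and
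\item[(b)] $\chi(L) = 2$ in the case that $m$ is even.
\end{enumerate}
For even $m \geq 4$, one may replace \textup{(b)} by the condition $H_{m/2}(L) = 0$.
\end{prp}

\begin{proof}
The conditions are clearly necessary, so assume that they hold. The link of $\lambda$ in $L$ is the link of $\sigma \cup \lambda$ in $K$. Hence every simplex of $L$ is $m$-spherical in $L$, and $\dim L = m$.

If $m = 0$, then $L$ is two points. If $m = 1$, then $L$ is a connected graph with all degrees equal to $2$, so it is a circle. If $m = 2$, then the link of each vertex of $L$ is a circle for the same reason. So $L$ is a closed connected surface with $\chi(L) = 2$, which is a sphere.

If $m \geq 3$, then (a) lets us apply Lemma \ref{lem:duality}. The universal coefficient theorem gives
\[ H_{m-j}(L) \cong \Hom(H_j(L), \ZZ) \oplus \Ext(H_{j-1}(L), \ZZ). \]
By (a), this group is $\ZZ$ for $j = 0$ and vanishes for $0 < j < m/2$. Only the middle group remains, when $m$ is even. Taking $j = m/2$ shows that it is free, and $\chi(L) = 2 \pm \operatorname{rank} H_{m/2}(L)$. So it vanishes if and only if (b) holds.
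\end{proof}

Proposition \ref{prp:test} applies to every homology test in ($\ast$), with $Q$ and $i$ in place of $P$ and $n$, because all simplices of $G$ are $i$-spherical. In codimension $\leq 3$, the test therefore asks only for connectedness and the Euler characteristic.

\begin{rem}
Connectedness must be tested within $Q_{>\sigma}$. The pseudocode in \cite[\S 5]{AS} asks instead that the immediate cofaces of $\sigma$ lie in one component of the stratum built so far. This is weaker: the singular vertex of a triangulated $2$-sphere with two points identified passes it, although its link is a pair of circles. Our results concern the procedure of \cite[\S 4]{AS}, which is Algorithm \ref{alg:main}.
\end{rem}

\subsection{Time complexity}

As in \cite{AS}, the input is the Hasse diagram of $P$, and following a pointer has unit cost.

\begin{thm} \label{thm:time}
Let $K$ have dimension $n$ and $s$ simplices. The canonical stratification and the connected components of its fibers can be computed in time polynomial in $s$. The time is $O(s)$ if $n \leq 3$. It is also $O(s)$ if $n$ and the sizes of the links are bounded.
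\end{thm}

\begin{proof}
In each of the $n+1$ passes, visit the simplices once, in order of decreasing dimension. Let $t(\sigma)$ be the number of elements of $P_{\geq \sigma}$. A simplex has at most $n+1$ immediate faces, so the Hasse diagram of $P_{\geq \sigma}$ has at most $(n+1)t(\sigma)$ edges. Graph searches taking $O((n+1)t(\sigma))$ steps thus list $Q_{>\sigma}$, decide whether it lies in $G$, and find its components and Euler characteristic.

If $n \leq 3$, nothing more is needed, by Proposition \ref{prp:test}. Counting the pairs $\sigma \leq \tau$ according to $\tau$ gives
\[ \sum_{\sigma} t(\sigma) = \sum_{\tau} \big(2^{\dim \tau + 1} - 1\big) < 2^{n+1} s, \]
so the total time is $O(s)$.

In general, each of the at most $(n+1)s$ tests also requires the Smith normal forms of at most $n+1$ matrices, with entries in $\{0, \pm 1\}$ and at most $s$ rows and columns. The Smith normal form of an integer matrix can be computed in polynomial time \cite{KB}, and $n < s$. If $n$ and $t(\sigma)$ are bounded, each test takes bounded time.

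Finally, $\pi$ is order-preserving, so the components of its fibers are the components of the Hasse diagram after deleting the edges along which $\pi$ changes. One more search finds them in $O((n+1)s)$ steps.
\end{proof}

\end{document}
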